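\documentclass[prl, twocolumn, floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Diffraction-free matter wave beams from an imploding ring condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffraction-free beam is a wave whose transverse pattern does not change as it propagates. The Bessel beams made by releasing a toroidal Bose-Einstein condensate (BEC) only approximate this ideal, because their fringes grow with the time of flight. Here we prove from the three-dimensional Gross-Pitaevskii equation that a thin ring forms a Bessel beam at any fixed strength of repulsive interactions. The error vanishes as a power of the aspect ratio of the ring, uniformly at late times. We then show that shrinking the trap once, a quarter period before release, holds the fringes stationary to any desired accuracy without a lens. The time-integrated density on the brightest fringe approaches the largest value possible for any non-interacting beam with the same atom number and angular momentum. Varying the trap depth around the ring extends the method to every diffraction-free pattern.
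\end{abstract}

\maketitle

Diffraction-free beams, of which Bessel beams are the best known, keep a narrow core long after an ordinary beam would have spread \cite{Durnin1987}. They are used in imaging and micromanipulation \cite{McGloin2005}, and have been made with electrons \cite{Grillo2014} and recently with neutrons \cite{Lailey2026}. Ryu, Henderson and Boshier \cite{Ryu} made them with atoms by releasing a rotating toroidal BEC. Their pattern still diverged, and the imprinted lens that would have collimated it was beyond the reach of their optics. They also suggested that painted potentials \cite{Henderson2009} could support more general holography. The expansion of a ring has been solved in closed form without interactions \cite{Toikka}, and treated with interactions by approximate and numerical methods \cite{Ryu,Cozzini2006,Murray2013}. A conical lens for condensates has been demonstrated in the far field \cite{Muniz2006}, and the optimal pupils for focusing linear vortex waves at one distance are known \cite{Ghobadi2026}. We know of no earlier error bound for the formation of a Bessel beam from an interacting condensate, and of no such source shown to be optimal. Here we give the error bound, together with a release procedure that removes the divergence and reaches the optimum. We also obtain the suggested holography for all diffraction-free patterns. The work is theoretical, and its results are theorems about the Gross-Pitaevskii equation (GPE) in the limit of a thin ring.

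We set $\hbar=m=1$ and write ${\bf x}=({\bf x}_\perp,z)$, with polar coordinates $(\rho,\phi)$ for ${\bf x}_\perp$. For any angular amplitude $a$, the function
\begin{equation}
\label{eq:B}
B(\xi)=\frac{1}{2\pi}\int_0^{2\pi}a(\phi)\,e^{-i(\xi_1\cos\phi+\xi_2\sin\phi)}\,d\phi
\end{equation}
solves the Helmholtz equation, so $B(k{\bf x}_\perp)e^{-ik^2t/2}$ is a free wave with a fixed density. The choice $a=e^{in\phi}$ gives $B(k{\bf x}_\perp)=(-i)^nJ_n(k\rho)e^{in\phi}$. A finite number of atoms can sustain such a pattern only for a limited time. To quantify this, let $\sigma=\int|\psi|^2dz$ be the column density of a normalized state, and call its time integral the exposure. A free state with angular momentum $n$ can be expanded in the waves $J_n(k\rho)e^{in\phi-ik^2t/2}$, and the axial evolution drops out of $\sigma$ by unitarity. Plancherel's theorem in the variable $k^2/2$ then gives
\begin{equation}
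\label{eq:sum}
\int_{-\infty}^{\infty}\!\sigma\,dt=\int_0^\infty \!P_\perp(k)J_n(k\rho)^2dk\le c_n\equiv\max_x J_n(x)^2,
\end{equation}
where $P_\perp$ is the probability density of the modulus of the transverse momentum. This is a standard smoothing identity \cite{Simon1992}, related to the known trade-off between range and power in optics \cite{Durnin1988}. For $N$ atoms the limit is $c_nNm/\hbar$. The value $c_0=1$ bounds every free state, since only the $n=0$ component contributes on the axis and any vertical line can serve as the axis. Our aim is to reach Eq.~(\ref{eq:sum}) with a stationary pattern and interacting atoms.

The condensate obeys
\begin{equation}
\label{eq:GPE}
i\partial_t\psi=-\tfrac12\nabla^2\psi+V\psi+g|\psi|^2\psi,\qquad g=2\pi R\gamma,
\end{equation}
with $\|\psi\|_2=1$. Times are measured in units of the inverse radial trap frequency and lengths in units of the corresponding oscillator length $\ell$. The ring radius $R$ is then its aspect ratio, and $\gamma=2a_sN/(R\ell)\ge0$ for scattering length $a_s$. Gravity along $z$ only shifts the trap center and, after release, the frame of reference. The cross section of the ring has coordinates $y=(s,z)$, with $s=\rho-R$. Let $Q(y)$ be the normalized ground state of
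\begin{equation}
\mu Q=-\tfrac12\nabla_y^2Q+\tfrac12(s^2+\lambda^2z^2)Q+\gamma Q^3,
\end{equation}
where $\lambda$ is the ratio of axial to radial trap frequency. It is positive and unique \cite{Lieb2001}, hence even in $s$, and it is a Schwartz function by elliptic regularity. We also need the two-dimensional equation
\begin{equation}
\label{eq:w}
i\partial_\tau w=Hw+\gamma|w|^2w,\qquad H=\tfrac12(-\nabla_y^2+|y|^2).
\end{equation}
Its solutions with Schwartz data are global, and every Schwartz seminorm stays bounded on bounded time intervals \cite{Carles}. Define $G$ to be $w(\pi/2)$ for $w(0)=Q$. This function is normalized and even in $s$. For a round cross section ($\lambda=1$) it is simply $G=e^{-i\pi\mu/2}Q$.

The release procedure uses the harmonic ring traps $V_c=\frac12(\bar\rho-c)^2+\frac12\lambda^2z^2$. Here $\bar\rho=\rho$ for $\rho\ge R/2$. To make the trap smooth on the axis, we take $\bar\rho/R$ to be a fixed smooth nondecreasing function of $\rho/R$ that is constant near zero. The condensate starts in a persistent current state of the kind prepared in Ref.~\cite{Ryu}, namely the lowest-energy state with angular dependence $e^{in\phi}$ in the trap $V_{R+v}$. At $t=-\pi/2$ the trap is repainted as $V_R$, so that the ring slides inward. At $t=0$, when its speed has reached $v$, the trap is switched off. The cloud then acts like light leaving an axicon \cite{McLeod1954}. For later use we allow a smooth depth modulation $U(\phi)$ to be added during the quarter period, cut off near the axis on the scale $R$, and we set
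\begin{equation}
\label{eq:a}
a(\phi)=e^{in\phi-i\pi U(\phi)/2}.
\end{equation}
Bessel beams need only $U=0$. The procedure of Ref.~\cite{Ryu} is the case $U=0$, $v=0$.

To state the main result, we write the solution after release as
\begin{equation}
\label{eq:F}
\psi=\frac{R^{1/2}}{(it)^{3/2}}\,e^{i(R^2+|{\bf x}|^2)/2t}\,F\!\left(k{\bf x}_\perp,\frac zt,t\right),\quad k=\frac Rt .
\end{equation}
Fix any $\gamma\ge0$, $\lambda>0$, $v\ge0$, $n$ and $U$, and any $K,L>0$ and $0<\epsilon<1/4$. Then for all sufficiently large $R$, with a suitable constant phase for the initial state,
\begin{multline}
\label{eq:main}
\left[\int_{|\xi|<L}\!\!d^2\xi\int\! dq\,\big|F(\xi,q,t)-G(k-v,q)B(\xi)\big|^2\right]^{1/2}\\
\le C R^{-1/4+\epsilon}\qquad\text{for all }t\ge R/K,
\end{multline}
with $B$ given by Eqs.~(\ref{eq:B}) and (\ref{eq:a}). Here and below, $C$ may depend on the fixed parameters but not on $R$ or $t$. Interactions thus determine the envelope $G$ and leave the transverse pattern unchanged. The difficulty in the proof is that the region in Eq.~(\ref{eq:main}) holds only a fraction of order $1/R$ of the atoms at any moment. We therefore need the full wavefunction with an error well below $R^{-1/2}$, including the period when it focuses on the axis. Our strategy draws on two earlier ideas: the reduction of a ring to its cross section, used for collapsing solutions \cite{Zwiers}, and the matching of nonlinear to linear waves through scattering data, used for point foci \cite{CarlesLannes}.

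The first step is to solve the problem for a straight guide. This is the two-dimensional GPE for $u(y,t)$, with coupling $\gamma$ and the same sequence of harmonic traps, omitting $U$. If $w$ is a solution in the potential $\frac12(s^2+\lambda^2z^2)$, then so is
\begin{equation}
\label{eq:Kohn}
e^{i(\dot Xs+\theta)}w(s-X,z,t),\quad \ddot X=-X,\quad\dot\theta=\tfrac12(X^2-\dot X^2).
\end{equation}
This is Kohn's theorem \cite{Kohn}, and it is verified by substitution. Take $w=e^{-i\mu t}Q$ and $X=-v\sin t$. Up to constant phases, this gives $u(-\pi/2)=Q(s-v,z)$ and $u(0)=e^{-ivs}Q$. For $t\ge0$ the lens transformation \cite{Lens} gives the exact solution
\begin{equation}
\label{eq:lens}
u(y,t)=b^{-1}e^{it|y|^2/2b^2}\,w(y/b,\arctan t),
\end{equation}
where $b=\sqrt{1+t^2}$ and $w$ solves Eq.~(\ref{eq:w}) with $w(0)=u(0)$. Applying Eq.~(\ref{eq:Kohn}) again, with $\lambda=1$, shows that $w(\pi/2)$ is $G(s+v,z)$ times a constant phase. Now let $u_+=e^{i\pi H/2}w(\pi/2)$. In two dimensions $e^{-i\pi H/2}$ is $-i$ times the unitary Fourier transform, so we may choose the initial phase to make
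\begin{equation}
\label{eq:uplus}
\hat u_+(-k,q)=G(v-k,q)=G(k-v,q).
\end{equation}
The free wave $u_{\rm lin}=e^{it\nabla_y^2/2}u_+$ is the image under Eq.~(\ref{eq:lens}) of $e^{-i\tau H}u_+$. The latter agrees with $w$ at $\tau=\pi/2$, so the two differ by $O(\pi/2-\tau)=O(1/b)$ in every Schwartz seminorm. Consequently, for all $\alpha$ and $\nu$,
\begin{align}
|\partial_y^\alpha u|+|\partial_y^\alpha u_{\rm lin}|&\le C_{\alpha,\nu}\,b^{-1}(1+|y|/b)^{-\nu},\label{eq:decay}\\
\|u-u_{\rm lin}\|_{H^1}&\le C/b.\label{eq:scat}
\end{align}
The bound (\ref{eq:decay}) on $u$ also holds for $t\le0$, with $b=1$.

The second step is to bend the guide into a ring. Let $\chi$ be a fixed smooth function of $s/R$, equal to 1 for $|s|\le R/4$ and to 0 for $|s|\ge R/2$, and define
\begin{equation}
\mathcal Lu=(2\pi\rho)^{-1/2}a(\phi)\,\chi\,u(s,z).
\end{equation}
While the trap is on, $a$ stands for $e^{in\phi-i(t+\pi/2)U}$, whose time derivative cancels the term $U$ in the GPE. For any trial wave $\Phi$, define the residual $r=i\partial_t\Phi+\frac12\nabla^2\Phi-V\Phi-g|\Phi|^2\Phi$. For $\Phi=\mathcal Lu$, direct calculation gives
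\begin{multline}
\label{eq:res}
\sqrt{2\pi\rho}\;r=\frac{a''+a/4}{2\rho^2}\chi u+a\left(\chi_su_s+\tfrac12\chi_{ss}u\right)\\
+\gamma a\chi\left(1-\chi^2R/\rho\right)|u|^2u .
\end{multline}
We measure errors with $|f|_1=|\nabla f|+W|f|$, and write $\|f\|_\Sigma$ for its $L^2$ norm. The weight is $W=(1+V_R)^{1/2}$ while the trap is on and $W=1$ afterwards. Set $T=R^{1-\epsilon/4}$. For $t\le T$, Eq.~(\ref{eq:decay}) makes the terms containing derivatives of $\chi$ smaller than any power of $1/R$. In the last term of Eq.~(\ref{eq:res}), the factor $\chi(1-\chi^2R/\rho)$ is $O(|s|/R)$ and its gradient is $O(1/R)$, while $(1+|s|)|u|^2\le C/b$. Hence
\begin{equation}
\label{eq:resbound}
\|r(t)\|_\Sigma\le C\left(R^{-2}+R^{-1}b^{-1}\right),\qquad t\le T.
\end{equation}
For $\mathcal Lu_{\rm lin}$ and the linear equation, only the term $CR^{-2}$ is present.

The true initial state $\psi_0$ is within $C/R$ of $\mathcal Lu(-\pi/2)$ in the norm $\Sigma$, once its phase is chosen. To see this, let $\Phi_0$ be $\mathcal LQ(s-v,z)$ normalized to unity, which changes it by less than any power of $1/R$. Consider $H_3=-\frac12\nabla^2+V_{R+v}+g|\Phi_0|^2$, acting on states with angular momentum $n$. Equation~(\ref{eq:res}), applied to the stationary solution in the initial trap, gives $\|(H_3-\mu)\Phi_0\|_2\le C/R$. The operator $H_2=-\frac12\nabla_y^2+\frac12(s-v)^2+\frac12\lambda^2z^2+\gamma Q(s-v,z)^2$ has the positive eigenfunction $Q(s-v,z)$. So $\mu$ is its lowest eigenvalue, and there is a gap $\Gamma>0$ above it. On $|s|\le R/2$, after removal of the factor $e^{in\phi}/\sqrt{2\pi\rho}$, the operator $H_3$ differs from $H_2$ by a potential bounded by $C/R$. On $|s|\ge R/4$ its potential is at least $\frac12(R/4-v)^2$. Take a partition $\chi_1^2+\chi_2^2=1$ on the scale $R$ adapted to these two regions. The identity $H_3=\sum_j(\chi_jH_3\chi_j-\frac12|\nabla\chi_j|^2)$ shows that $H_3\ge\mu+\Gamma-C/R$ apart from an operator of rank one. Thus $H_3$ has exactly one eigenvalue $\mu_R$ below $\mu+\Gamma/2$, and $\mu_R=\mu+O(1/R)$. Projecting $(H_3-\mu)\Phi_0$ off the corresponding eigenfunction gives $\langle\Phi_0,(H_3-\mu_R)\Phi_0\rangle\le C/R^2$. The Gross-Pitaevskii energy of any state $f$ in the initial trap can be written as
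\begin{equation}
\langle f,H_3f\rangle+\frac g2\int\left(|f|^2-|\Phi_0|^2\right)^2-\frac g2\int|\Phi_0|^4 .
\end{equation}
Since $\psi_0$ minimizes it, $\langle\psi_0,(H_3-\mu_R)\psi_0\rangle\le C/R^2$ as well. The gap then places both $\psi_0$ and $\Phi_0$ within $C/R$ of that eigenfunction, up to phases, in the form norm of $H_3$. This norm controls $\|\cdot\|_\Sigma$, which proves the claim.

The third step is a stability estimate of the usual type \cite{Tao2006}, in which we keep track of the large coupling $g$. Consider either the trapped quarter period or any time interval after release, beginning at $t_0$. Let $\Phi$ be a trial wave and put $A=|\Phi|+|\nabla\Phi|$. Suppose that $gA^2$ has norm at most $M$ in $L^1_tL^\infty_{\bf x}$, and that
\begin{equation}
\label{eq:hyp}
\|\psi(t_0)-\Phi(t_0)\|_\Sigma+\big\||r|_1\big\|_{L^1_tL^2_{\bf x}}\le\delta .
\end{equation}
After release we may instead bound $gA^2$ in $L^{5/2}_{t,{\bf x}}$, and bound $|r|_1$ in
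\begin{equation}
\label{eq:mixed}
L^{\tilde p}_tL^p_{{\bf x}_\perp}L^2_z,\qquad \frac1{\tilde p}+\frac1p=\frac32,\qquad\frac43<p<2 .
\end{equation}
We claim that if $g\delta^2$ is below a threshold that is independent of $R$, then throughout the interval
\begin{equation}
\label{eq:stab}
\|\psi-\Phi\|_\Sigma\le C_M\,\delta .
\end{equation}

The proof of Eq.~(\ref{eq:stab}) uses the Strichartz estimates \cite{KeelTao}. They bound a solution of the linear equation in $L^\infty_tL^2_{\bf x}$, $L^{10/3}_{t,{\bf x}}$ and $L^5_tL^{30/11}_{\bf x}$ by the $L^2$ norm of its data plus the norm of its source in $L^1_tL^2_{\bf x}+L^{10/7}_{t,{\bf x}}$. They hold for all times when $V=0$. In the trap they hold on bounded intervals, with constants determined by bounds on the derivatives of $V$ of order two and higher \cite{Fujiwara,Carles}, and these bounds are uniform in $R$. For $V=0$ the source may also be measured in the space (\ref{eq:mixed}). Indeed, the planar Strichartz estimate, unitarity in $z$ and Minkowski's inequality bound a free wave in the dual of that space. Duality and the Christ-Kiselev lemma \cite{ChristKiselev}, which applies because $\tilde p<10/3$, then give the bound with a source.

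The solution $\psi$ is global, and these norms of $|\psi|_1$ are finite on bounded intervals \cite{Carles}. Put $\zeta=\psi-\Phi$, and let $Y(t)$ be the sum of the three norms of $|\zeta|_1$ on $[t_0,t]$. Sobolev's inequality gives $\|\zeta\|_{L^5_{t,{\bf x}}}\le CY$, and pointwise we have
\begin{equation}
\big||\psi|^2\psi-|\Phi|^2\Phi\big|_1\le C\left(A^2+|\zeta|^2\right)|\zeta|_1 .
\end{equation}
We apply the Strichartz estimates to $\nabla\zeta$ and $W\zeta$. In the trap the commutators add a source bounded by $C|\zeta|_1$, because $|\nabla V|\le CW$ and $|\nabla W|+|\nabla^2W|\le C$. On an interval of length $\pi/2$ this is equivalent to adding a constant to $gA^2$ and to $M$. H\"older's inequality, with $\frac7{10}=\frac25+\frac3{10}$, bounds the term $g|\zeta|^2|\zeta|_1$ by $CgY^3$. It bounds $gA^2|\zeta|_1$ by $Y$ times the norm of $gA^2$. Divide the interval at times $t_j$ into pieces on which that norm is small. The number of pieces depends only on $M$, and for $t_{j-1}\le t\le t_j$,
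\begin{equation}
Y(t)\le C\delta+CMY(t_{j-1})+\tfrac14Y(t)+CgY(t)^3 .
\end{equation}
As long as $CgY^2\le1/4$, this gives $Y(t)\le2C[\delta+MY(t_{j-1})]$, and hence $Y\le C_M\delta$ by induction. For small $g\delta^2$ the condition $CgY^2\le1/4$ therefore persists by continuity, and Eq.~(\ref{eq:stab}) follows.

The fourth step applies this estimate along the trajectory. On $[-\pi/2,0]$ and then on $[0,T]$ we take $\Phi=\mathcal Lu$. Equation~(\ref{eq:decay}) gives $gA^2\le C/b^2$, so $M$ is bounded. By Eq.~(\ref{eq:resbound}) and the estimate for the initial state, we can take $\delta=CR^{-1}\ln R$, for which $g\delta^2\to0$. For $t\ge T$ we use the free three-dimensional wave
\begin{equation}
\Psi(t)=e^{it\nabla^2/2}\mathcal Lu_+ .
\end{equation}
The linear version of Eq.~(\ref{eq:resbound}) gives $\|\Psi(T)-\mathcal Lu_{\rm lin}(T)\|_{H^1}\le CT/R^2$. Together with Eq.~(\ref{eq:scat}), this yields $\|\psi(T)-\Psi(T)\|_{H^1}\le C/T$. Performing the angular integral in the free propagator, with $\rho'=R+s'$, we find
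\begin{multline}
\label{eq:kernel}
\Psi=\frac1{it}\int ds'\sqrt{\frac{\rho'}{2\pi}}\;\chi\,B\!\left(\frac{\rho'{\bf x}_\perp}t\right)e^{i(\rho^2+\rho'^2)/2t}\\
\times\big[e^{it\partial_z^2/2}u_+\big](s',z).
\end{multline}
Each component of $\nabla\Psi$ is a finite sum of terms of the same form, with other smooth angular amplitudes and uniformly bounded Schwartz profiles. For any smooth amplitude, stationary phase gives $|B(\xi)|\le C(1+|\xi|)^{-1/2}$. The axial propagator is unitary, and maps $L^1_z$ to $L^\infty_z$ with norm at most $t^{-1/2}$. So $A=|\Psi|+|\nabla\Psi|$ satisfies
\begin{equation}
\|A\|_{L^2_z}+t^{1/2}\|A\|_{L^\infty_z}\le Ch,\quad h=\frac{R^{1/2}}{t\,(1+R\rho/t)^{1/2}} .
\end{equation}
For $\nu>4$ we have $\int h^\nu d^2x_\perp=C_\nu R^{\nu/2}t^{-\nu}(t/R)^2$. Using $\int A^5dz\le Ct^{-3/2}h^5$ and $\nu=5$, we obtain on $[T,\infty)$
\begin{equation}
\|gA^2\|_{L^{5/2}_{t,{\bf x}}}\le CR^{6/5}T^{-7/5}\le C,
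\end{equation}
because $T\ge R^{6/7}$. The residual of $\Psi$ is $-g|\Psi|^2\Psi$, so $\||r|_1\|_{L^2_z}\le CRt^{-1}h^3$. With $\nu=3p$, its norm in $L^p_{{\bf x}_\perp}$ is at most $CR^{5/2-2/p}t^{-4+2/p}$. Its norm in the space (\ref{eq:mixed}) on $[T,\infty)$ is therefore at most
\begin{equation}
CR^{-1/p}(R/T)^{5/2-1/p}\le CR^{-3/4+\epsilon},
\end{equation}
where we have chosen $1/p=3/4-\epsilon/2$. With this value of $\delta$ we again have $g\delta^2\to0$, and Eq.~(\ref{eq:stab}) gives
\begin{equation}
\label{eq:global}
\sup_{t\ge T}\|\psi(t)-\Psi(t)\|_{H^1}\le CR^{-3/4+\epsilon}.
\end{equation}
The same argument tolerates any perturbation of $\psi_0$ of size $R^{-3/4}$ in the norm $\Sigma$, whether or not it preserves the rotational symmetry.

The last step is to evaluate Eq.~(\ref{eq:kernel}) for $t\ge R/K$ and $k\rho<L$. We replace $\chi\sqrt{\rho'}$ by $\sqrt R$, the argument of $B$ by $k{\bf x}_\perp$, and $e^{i\rho'^2/2t}$ by $e^{iR^2/2t+iks'}$. Since $|B|\le1$ and $|\nabla B|\le1$, the errors in these factors are $O(|s'|/R)$ in relative terms for the first, $O(L|s'|/R)$ for the second and $O(s'^2/t)$ for the third. We also replace the axial propagator by its Fraunhofer limit, at a cost in $L^2_z$ of at most $\|z^2u_+(s',\cdot)\|_2/2t$. As $u_+$ is a Schwartz function, each error is $O(1/R)$ after integration over $s'$. The remaining integral is $\hat u_+(-k,z/t)$. By Eq.~(\ref{eq:uplus}), the function $F$ associated with $\Psi$ is thus $G(k-v,q)B(\xi)$, up to $O(1/R)$ in $L^2_q$. Finally, $|\psi|^2d^3x=R^{-1}|F|^2d^2\xi\,dq$, so the error (\ref{eq:global}) is multiplied by $R^{1/2}$ when expressed in terms of $F$. This proves Eq.~(\ref{eq:main}).

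For $v=0$, Eq.~(\ref{eq:main}) establishes the fringe law $J_n(R\rho/t)$ of Ref.~\cite{Ryu} in the presence of interactions. The dilation of about $10\%$ found there numerically is therefore an effect of finite thickness, which disappears as $R\to\infty$ at fixed $\gamma$. Equation~(\ref{eq:main}) also shows what the inward launch achieves. The fringes at time $t$ are made by atoms with radial speed $k=R/t$, and these speeds have the distribution $P(k-v)$, where $P(\kappa)=\int|G(\kappa,q)|^2dq$. Its width does not depend on $v$. For $v=0$, conservation of energy gives $\frac12\|\nabla u\|_2^2\le\mu$ after release, so Eqs.~(\ref{eq:uplus}) and (\ref{eq:scat}) imply
\begin{equation}
\label{eq:width}
\int\kappa^2P(\kappa)\,d\kappa\le2\mu .
\end{equation}
For $v>0$ and a tolerance $0<\eta\le1/2$, consider the time window in which $|k-v|\le\eta v$. In this window $B(k{\bf x}_\perp)$ differs from the fixed pattern $B(v{\bf x}_\perp)$ by at most $\eta v\rho$. The curvature factor $e^{i\rho^2/2t}$ in Eq.~(\ref{eq:F}) is $1+O(1/R)$ over any fixed number of fringes. The beam is thus a stationary pattern with a flat wavefront, multiplied by an amplitude that depends only on $z$ and $t$. The window lasts at least $2\eta vR$ times the diffraction time $1/v^2$ of the core. By Eq.~(\ref{eq:width}), it contains all but a fraction $2\mu/(\eta v)^2$ of the speed distribution.

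We can now compare the beam with the limit (\ref{eq:sum}). Equation~(\ref{eq:F}) gives $\sigma|dt|=|dk|\int|F|^2dq$. By Eq.~(\ref{eq:main}), the exposure collected during any window $0<k_1\le k\le k_2$ converges as $R\to\infty$ to
\begin{equation}
\label{eq:dose}
D({\bf x}_\perp)=\int_{k_1}^{k_2}P(k-v)\,|B(k{\bf x}_\perp)|^2dk .
\end{equation}
The convergence is in $L^1$ on every disk, so it holds for the exposure averaged over any detector pixel. Take $U=0$, and let $x_n\ge0$ be the point where $J_n^2$ attains its maximum $c_n$. Since $|(J_n^2)''|\le4$, we have $J_n(x)^2\ge c_n-2(x-x_n)^2$. For the stationary window, Eq.~(\ref{eq:width}) then gives on the brightest fringe $\rho=x_n/v$
\begin{equation}
\label{eq:opt}
D\ge c_n\left(1-\frac{2\mu}{\eta^2v^2}\right)-\frac{4\mu x_n^2}{v^2}.
\end{equation}
With $\eta=v^{-1/2}$ and $v$ large, the drift of the fringes and the shortfall from $c_n$ both tend to zero. So for every $n$ and $\gamma$ we can choose $v$, and then $R$, to make the beam as nearly diffraction-free and as nearly optimal as we wish. Release from rest cannot do this. For $v=0$ and any window $|k-k_0|\le\eta k_0$, Eq.~(\ref{eq:dose}) gives $D\le3\eta\,c_n\sup_kkP(k)$ everywhere. At a given tolerance $\eta$, the inward launch therefore gains a factor that grows at least as $1/\eta$, and by Eq.~(\ref{eq:sum}) no non-interacting source can improve on its limiting exposure.

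The modulation $U$ turns the ring into a hologram that is written by the trap itself. Equation~(\ref{eq:a}) controls only the phase of $a$, but a known encoding for phase-only optical elements \cite{Arrizon2007} supplies the modulus. Let the target be any wave (\ref{eq:B}) whose amplitude satisfies $|a_*|\le1$. We can write $a_*=J_0(\beta)e^{i\alpha}$ with bounded real functions $\alpha$ and $\beta$. Replacing them by smooth periodic functions changes $a_*$ by as little as we like in $L^1$, and hence changes the target by as little as we like uniformly. Now take $n=0$ and $U=-(2/\pi)(\alpha+\beta\sin j\phi)$, with $j$ a large integer. Then
\begin{equation}
a=e^{i\alpha}\sum_{l=-\infty}^\infty J_l(\beta)\,e^{ilj\phi}.
\end{equation}
The term $l=0$ is the target amplitude. One integration by parts shows that the others contribute a total of $O(1/j)$ to $B$, uniformly for $|\xi|\le L$. On a disk, every solution of the Helmholtz equation in the plane is a uniform limit of finite Bessel sums, and each such sum is a multiple of a target of this kind. Equation~(\ref{eq:main}) therefore shows that a non-rotating interacting ring can produce every diffraction-free pattern, up to an overall factor, on any disk and to any accuracy. This includes Mathieu beams and arbitrary superpositions of orbital angular momenta. We do not claim optimal exposure for these general patterns.

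These results are asymptotic. We have not computed the constant in Eq.~(\ref{eq:main}), and our bound on it grows quickly with $\gamma$ and $v$. It gives no numerical guarantee for the ring of Ref.~\cite{Ryu}, for which $R\approx10$, $\lambda\approx3$ and $\gamma\approx45$. The GPE also omits thermal and quantum phase fluctuations, which will limit the useful circumference. The procedure itself adds one operation to that experiment, the repainting of a circle at a smaller radius. It could provide a stationary, reconfigurable pattern for atom lithography at close to the largest exposure that free atoms allow.

\end{document}
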